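# A fermion-like description of trapped condensates beyond the Thomas–Fermi limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsive Bose–Einstein condensate is considered in Gross–Pitaevskii theory, with its kinetic energy retained. We prove that in every trap the particle number is a convex function of the chemical potential. This is precisely the condition for the condensate to share its ground-state thermodynamics with noninteracting planar fermions of fixed occupancy. The "mock-fermion" mapping, previously known in the Thomas–Fermi and quasi-two-dimensional limits, therefore extends to all couplings. In a disc-shaped trap the fermions may be kept in the original planar potential, and only their axial dispersion changes. They then give the energy to within $\hbar\omega_\perp$ per particle, for any axial confinement and any number of atoms, and the column density with an explicit error bound. The mapping is applied to the vortex energy.

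---

Atomic condensates are now made in traps ranging from nearly spherical to so flat that the axial motion is frozen [1,2]. For the axially symmetric harmonic trap, Bhaduri and Murthy [3] observed that the Thomas–Fermi density, averaged along the axis, is that of an ideal Fermi gas with a large occupancy $1/\alpha$ per state. These mock fermions also reproduce the energy. For frozen axial motion, Bhaduri *et al.* [4] and Hansson, Leinaas and Viefers [5] found a different ideal gas, which is two-dimensional and obeys Haldane statistics [6]. Related equivalences are known for semiclassical mean-field theories [7] and for special hydrodynamic flows [8]. These mappings either omit the gradient energy of the condensate or fix its axial wave function. Between the two limits neither step is allowed. There the axial equation of state is found numerically or from approximate formulae [9], and it is not evident that any Fermi gas reproduces it.

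In this paper we show that one always does. The number of planar fermions in a fixed potential is a convex function of the Fermi energy, so the question is whether the condensate has the same property. It is well known that the energy $E$ is convex in $N$ and that $E/N$ is concave [10,11]. What is needed here is the sign of the *third* derivative of $E$, which to our knowledge has not been established. We obtain it from an identity valid in an arbitrary trap. *The mapping then requires neither a large number of atoms nor harmonic confinement, and the zero-temperature gases of Refs. [3] and [4] are two limits of a single Fermi gas.* We next bound the error made by keeping the fermions in the original planar trap, uniformly in the axial potential. Finally, we express the vortex energy through the fermion density of states, including the logarithm that the estimate of Ref. [3] could not produce.

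We set $\hbar=2m=1$ and multiply the condensate wave function by $\sqrt{8\pi a}$, where $a>0$ is the scattering length. Densities, particle numbers and total energies are then $8\pi a$ times their physical values, while $\mu$ and $E/N$ are unchanged. With $\mathbf r=(x,y)$, the energy functional is

$$
\mathcal E[\psi]=\int d^2r\,dz\left[|\nabla\psi|^2+\big(V(\mathbf r)+W(z)\big)|\psi|^2+\tfrac12|\psi|^4\right]. \tag{1}
$$

The trap of Ref. [3] has $V=\omega^2r^2/4$ and $W=z^2/a_3^4$. Here $\omega=\omega_\perp$, and $a_3=\sqrt{2/\omega_3}$ is the axial oscillator length.

It is convenient to treat the axial problem, the full problem and the vortex states together. Let $D$ be a connected open subset of $\mathbb R^d$, $d\le3$. Let $H=-\nabla^2+\mathcal V$ on $D$, where $\mathcal V$ is locally bounded in $D$, bounded below, and tends to infinity at infinity. The form domain $Q$ is the closure of $C_c^\infty(D)$ in the energy norm, and it is compactly embedded in $L^2\cap L^4$. Denote the lowest eigenvalue of $H$ by $\mu_0$, and its positive normalised eigenfunction by $\phi_0$. Define

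$$
P(\mu)=-\min_{\phi\in Q}\Big\{\langle\phi,(H-\mu)\phi\rangle+\tfrac12\int\phi^4\Big\}. \tag{2}
$$

The following facts are standard [10,12]. The minimiser vanishes for $\mu\le\mu_0$. For $\mu>\mu_0$ there is a unique positive minimiser $\phi=\phi_\mu$, and

$$
A\phi=0,\qquad A=H-\mu+\phi^2\ge0 . \tag{3}
$$

Writing $M(\mu)=\int\phi^2$, one has $P'=M$ and $P=\frac12\int\phi^4$. The least energy at norm $M$ is $\max_\mu[\mu M-P(\mu)]$.

To differentiate with respect to $\mu$, consider $L=A+2\phi^2$. This operator is strictly positive and has compact resolvent, so it is an isomorphism from $Q$ to its dual. By compactness and uniqueness, $\phi_\mu$ is continuous in $\mu$ with values in $Q$. The implicit function theorem applied to Eq. (3) then makes it smooth for $\mu>\mu_0$. With $\chi=\partial_\mu\phi$, two differentiations give

$$
L\chi=\phi,\qquad L\,\partial_\mu\chi=2\chi-6\phi\chi^2 . \tag{4}
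$$

The function $\chi$ is the unique minimiser of $\langle\eta,L\eta\rangle-2\langle\phi,\eta\rangle$. Since $|\chi|$ does at least as well, $\chi\ge0$. Now $M'=2\langle\phi,\chi\rangle$, and $\langle\phi,\partial_\mu\chi\rangle=\langle\chi,L\,\partial_\mu\chi\rangle$. Hence

$$
M''=2\int\chi^2+2\langle\chi,\,2\chi-6\phi\chi^2\rangle=6\int\left(\chi^2-2\phi\chi^3\right). \tag{5}
$$

The integrand in Eq. (5) has no definite sign. The main step is to rewrite its integral in terms of $w=\chi/\phi\ge0$, which is continuously differentiable in $D$ by elliptic regularity. Since $w$ may be unbounded, put $F(w)=\min(w,K)^2$. Both $\phi F(\chi/\phi)$ and $\chi F(\chi/\phi)$ are Lipschitz functions of the pair $(\phi,\chi)$ that vanish at the origin, so both belong to $Q$.

By Eq. (4), $A\chi=\phi-2\phi^2\chi$. We test this equation with $\phi F$, test $A\phi=0$ with $\chi F$, and subtract. The potential terms cancel, leaving

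$$
\int F(w)\left(\phi^2-2\phi^3\chi\right)=\int\nabla F(w)\cdot(\phi\nabla\chi-\chi\nabla\phi)=2\int_{w<K}\phi^2\,w\,|\nabla w|^2 .
$$

As $K\to\infty$, the functions $F\phi^2$ and $F\phi^3\chi$ increase to the integrable functions $\chi^2$ and $\phi\chi^3$. Monotone convergence and Eq. (5) therefore give

$$
\boxed{\;M''(\mu)=12\int\phi^2\,w\,|\nabla w|^2,\qquad w=\partial_\mu\ln\phi\ge0 .\;} \tag{6}
$$

The right side cannot vanish. If it did, $w$ would be constant, and $L\chi=\phi$ would read $2w\phi^2=1$. But no nonzero constant belongs to $Q$.

It remains to examine the threshold. The normalised function $u=\phi/\sqrt M$ satisfies $\langle u,Hu\rangle\le\mu$. Since $\mu_0$ is simple and isolated, $u\to\phi_0$ in $Q$ as $\mu\downarrow\mu_0$. Testing Eq. (3) with $\phi_0$ gives $(\mu-\mu_0)\langle\phi_0,u\rangle=M\langle\phi_0,u^3\rangle$. It follows that

$$
M(\mu_0+)=0,\qquad M'(\mu_0+)=\Big(\int\phi_0^4\Big)^{-1}. \tag{7}
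$$

*Thus, in every trap, $M(\mu)$ is convex on the whole real line, with $M''>0$ above threshold. Equivalently, the chemical potential is a strictly concave function of the number of atoms.*

We can now construct the fermions. Apply this result to $H=-\partial_z^2+W(z)$ on the line, and write $n(\mu)$ and $p(\mu)$ for $M$ and $P$. These are the column density and planar pressure of a slab that is uniform in the plane. From here on, $\mu_0$, $\phi_0$ and $\phi_\mu$ refer to this axial problem.

As in Ref. [3], the fermions fill phase space up to the Fermi energy. They occupy a length $L_3$ along the axis, with occupancy $1/\alpha$, where $\alpha=L_3a/\pi a_3^2$. If $W$ is not harmonic, $a_3$ may be any fixed length. We take their one-particle energy to be

$$
k^2+\epsilon(q)+V(\mathbf r), \tag{8}
$$

where $\mathbf k$ and $q$ are the planar and axial momenta. Ref. [3] has $\epsilon(q)=q^2$. In our normalisation the column density of these fermions is

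$$
8\pi a\,\frac{L_3}{\alpha}\int\frac{d^2k\,dq}{(2\pi)^3}\,\theta\big(\mu-k^2-\epsilon-V\big)=a_3^2\int dq\,\big(\mu-V-\epsilon(q)\big)_+ . \tag{9}
$$

This is convex in $\mu$ for any $\epsilon$, so the convexity of $n$ is necessary for a mapping. It is also sufficient. Since $n'$ is continuous and strictly increasing above $\mu_0$, we may define

$$
\epsilon(q)=\mu_0\quad\text{for }|q|\le q_0=\frac{n'(\mu_0+)}{2a_3^2},\qquad\quad
n'\big(\epsilon(q)\big)=2a_3^2|q|\quad\text{for }|q|>q_0 . \tag{10}
$$

We put $\epsilon=\infty$ if the last equation has no solution. For $\mu>\mu_0$, the set on which $\epsilon<\mu$ has length $n'(\mu)/a_3^2$. Integrating twice in $\mu$ gives

$$
a_3^2\int dq\,(\mu-\epsilon)_+=n(\mu),\qquad \frac{a_3^2}{2}\int dq\,(\mu-\epsilon)_+^2=p(\mu). \tag{11}
$$

The second integral is both the pressure of the fermions and their planar kinetic energy per unit area. On the Bose side, $p=\frac12\int\phi_\mu^4\,dz$ is the interaction energy. The total energy per unit area is $\mu n-p$ in both systems.

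*The slab and the ideal gas (8), with $V=0$, therefore have exactly the same column density, pressure and energy at every chemical potential. The interaction energy of the bosons equals the planar kinetic energy of the fermions.* The dispersion $\epsilon$ is fixed by the axial potential. It does not depend on $N$, on $a$, or on the planar trap.

The same construction applies to a finite cloud, with all of its kinetic energy included. Take $d=3$ and any trap, not necessarily of the form $V+W$, and write $N(\mu)$ for $M(\mu)$. By Eq. (6), for any fixed $\alpha$ there is a radial planar potential $U$ such that the region $U<\mu$ has area $\alpha N'(\mu)/2a$. Two-dimensional fermions of occupancy $1/\alpha$ in this potential have density $(2a/\alpha)(\mu-U)_+$. The two integrations above now give

$$
\frac{2a}{\alpha}\int d^2r\,(\mu-U)_+=N(\mu),\qquad \frac a\alpha\int d^2r\,(\mu-U)_+^2=\tfrac12\int|\psi|^4 . \tag{12}
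$$

*Every trapped condensate thus has, for all $N$, exactly the chemical potential and energy of an ideal planar Fermi gas in an $N$-independent potential.* The potential $U$ differs from the laboratory trap, and Eq. (12) makes no statement about the density profile.

The earlier mappings are the two ends of Eq. (10). For harmonic $W$ we have $\mu_0=\omega_3/2$ and $\int\phi_0^4=1/(\sqrt{2\pi}\,a_3)$, so that $q_0=\sqrt{\pi/2}/a_3$. The flat part of the dispersion holds

$$
\frac{L_3}{\alpha}\,\frac{2q_0}{2\pi}=\sqrt{\frac\pi2}\,\frac{a_3}{a} \tag{13}
$$

atoms per planar state. This is the occupancy found in Ref. [4].

At the other end, substitute $\phi(z)=\sqrt\lambda\,f(z/\sqrt\lambda)$ in Eq. (2). This shows that $\lambda^{-5/2}p(\lambda\mu)$ is given by the same variational problem with the gradient term multiplied by $\lambda^{-2}$. As $\lambda\to\infty$ it tends to $\frac12\int(\mu-W)_+^2\,dz$, because smooth trial functions approximate $(\mu-W)_+^{1/2}$. Derivatives of convergent convex functions converge wherever the limit is differentiable. Both $p$ and $n$ are convex, so we may use this twice. We obtain $n'(\mu)\sim2a_3^2\sqrt\mu$, that is, $\epsilon(q)/q^2\to1$ at large $q$. This is the gas of Ref. [3].

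Three nearby statements are false, which shows that the mapping is not automatic.

- The flat part of $\epsilon$ cannot be dispensed with. Without it, Eq. (9) would be $o(\mu-\mu_0)$ at threshold, contrary to Eq. (7).
- The integration over $z$ is essential. For harmonic $W$, the central density $\phi_\mu(0)^2$ starts with slope $\phi_0(0)^2/\int\phi_0^4=\sqrt2$. It never exceeds $\mu$, by Eq. (3) at the maximum of $\phi_\mu$. Hence it is not convex in $\mu$.
- The power in the interaction cannot be raised. For an energy density $|\psi|^{2+2\sigma}$ with $\sigma>1$, the argument for Eq. (7) gives $n\propto(\mu-\mu_0)^{1/\sigma}$ near threshold, which is not convex.

We now place the fermions (8) in the actual planar trap, in order to recover the density profile as well. Assume that $V$ is twice continuously differentiable, tends to infinity at infinity, and satisfies

$$
\nabla^2V\le\omega^2 . \tag{14}
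$$

The harmonic trap gives equality. The Fermi energy $\mu_F$, column density $n_F$ and energy $E_F$ are determined by

$$
n_F(\mathbf r)=n(\mu_F-V),\qquad \int n_F\,d^2r=N,\qquad E_F=\mu_FN-P_F(\mu_F), \tag{15}
$$

where $P_F(\mu)=\int p(\mu-V)\,d^2r$. The profile $n_F$ is that of the planar local density approximation [9]. Its accuracy will be measured by

$$
\delta=\frac\omega N\int n'(\mu_F-V)\,d^2r , \tag{16}
$$

with $n'=0$ at and below $\mu_0$. Thus $\delta$ is $\omega/N$ times the density of states at the Fermi level.

Let $E$ be the minimum of Eq. (1) at norm $N$, and let $E_{TF}$ be the minimum with all gradients dropped, as in Ref. [3]. If only the planar gradient is dropped, the problem reduces to Eq. (2) at each $\mathbf r$. The minimum is then $E_F$, attained by the density $\rho_F=\phi_{\mu_F-V(\mathbf r)}(z)^2$. Hence $E_{TF}\le E_F\le E$.

For an upper bound we use the trial density $\tilde\rho=j*\rho_F$. The convolution is planar, and $j$ is a radial probability density. The terms $\int(\partial_z\rho)^2/4\rho$ and $\int\rho^2$ are convex in $\rho$ and invariant under translations, so they do not increase. The term $\int W\rho$ is unchanged. By Eq. (14), $V-\omega^2r^2/4$ is superharmonic, so $j*V\le V+\frac14\omega^2\int r^2j$. Therefore

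$$
E-E_F\le\frac{N\omega^2}{4}\int r^2j\,d^2r+\int\frac{|\nabla_\perp\tilde\rho|^2}{4\tilde\rho}\,d^2r\,dz . \tag{17}
$$

By the Cauchy–Schwarz inequality, the last term is at most $N\int|\nabla\sqrt j|^2$. The choice $j\propto e^{-\omega r^2/2}$ then bounds each term by $N\omega/2$.

For small $\delta$ it is better to take $j=e^{-r/\ell}/2\pi\ell^2$. Then $\int r^2j=6\ell^2$ and $|\nabla_\perp\tilde\rho|\le\tilde\rho/\ell$. The last term in Eq. (17) is now at most $(4\ell)^{-1}\int|\nabla_\perp\rho_F|$. Since $\partial_\mu\phi_\mu^2=2\phi\chi\ge0$,

$$
\int|\nabla_\perp\rho_F|\,d^2r\,dz=\int n'\,|\nabla V|\,d^2r\le\Big(\int n'\Big)^{1/2}\Big(\int n'|\nabla V|^2\Big)^{1/2}\le N\sqrt{\omega\delta}.
$$

Here $n'$ is evaluated at $\mu_F-V$. In the last step we used

$$
\int n'|\nabla V|^2=-\int\nabla n_F\cdot\nabla V=\int n_F\nabla^2V\le N\omega^2,
$$

which holds because $n_F$ is Lipschitz and has compact support. With $\ell=\delta^{1/6}/(2\sqrt\omega)$, the two terms in Eq. (17) are at most $\frac38N\omega\delta^{1/3}$ and $\frac12N\omega\delta^{1/3}$. Altogether,

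$$
\boxed{\;E_{TF}\le E_F\le E\le E_F+N\omega\,\min\big(1,\delta^{1/3}\big).\;} \tag{18}
$$

Convexity turns this into a bound on the true column density $n_B(\mathbf r)=\int|\psi|^2dz$. For any function $t(\mathbf r)\ge0$, applying Eq. (2) at each $\mathbf r$ gives

$$
E\ge\int\big[(\mu_F-t)\,n_B-p(\mu_F-V-t)\big]\,d^2r .
$$

By Eq. (6), $p''=n'$ is nondecreasing. Hence $p(\mu-t)\le p(\mu)-t\,n(\mu)+\frac12t^2n'(\mu)$, and

$$
E-E_F\ge\int t\,(n_F-n_B)\,d^2r-\tfrac12\int t^2\,n'(\mu_F-V)\,d^2r .
$$

Let $t$ equal a constant $t_0$ where $n_F>n_B$, and vanish elsewhere. Put $\Delta=\int|n_F-n_B|$. Since both densities integrate to $N$, the right side is at least $t_0\Delta/2-t_0^2N\delta/2\omega$. Its maximum over $t_0$ is $\omega\Delta^2/8N\delta$. Comparison with Eq. (18) yields

$$
\frac1N\int|n_B-n_F|\,d^2r\le\sqrt8\;\delta^{2/3}. \tag{19}
$$

*Equations (18) and (19) hold for every $N$, every $a>0$ and every axial potential, with the constants shown.* The bound $N\omega$ is optimal, since in a harmonic planar trap $E/N\to\mu_0+\omega$ and $E_F/N\to\mu_0$ as $N\to0$. In the same limit the mapping of Ref. [3] misses $\omega+\omega_3/2$ per particle. In units of $\omega$, that error grows without bound as the trap is flattened.

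For harmonic $V$, Eq. (15) gives $N=4\pi p(\mu_F)/\omega^2$ and $\delta=\omega\,n(\mu_F)/p(\mu_F)$. If $W$ is also harmonic, $\delta$ can be estimated without solving the axial equation. Convexity of $n$ gives $p\le\frac12(\mu-\mu_0)n$.

For the reverse bound, let $T=\int(\partial_z\phi)^2dz$. Equation (3) and the virial theorem read

$$
\mu n=T+\int W\phi^2+2p,\qquad 2T-2\int W\phi^2+p=0 .
$$

Thus $\mu n=2T+\frac52p$. By rearrangement, $\phi$ is even and decreasing for $z>0$. The Wronskian $\phi_0\,\partial_z\phi-\phi\,\partial_z\phi_0$ vanishes at $0$ and at $\infty$. Its derivative $\phi_0\phi\,(\phi^2-\mu+\mu_0)$ changes sign once, from positive to negative, so the Wronskian is nonnegative for $z>0$. This means $0\le-\partial_z\phi\le\mu_0z\phi$ there. Consequently $T\le-\mu_0\int z\phi\,\partial_z\phi=\mu_0n/2$, which gives $(\mu-\mu_0)n\le\frac52p$. Throughout the crossover, therefore,

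$$
\frac{2\omega}{\mu_F-\mu_0}\le\delta\le\frac{5\omega}{2(\mu_F-\mu_0)} . \tag{20}
$$

The bound $N\omega$ also survives if the fermions fill the discrete shells of the planar oscillator. The phase-space integral of $(x-k^2-V)_+$, which equals $x_+^3/6\omega^2$, is then replaced by $R(x)=\sum_{l\ge1}l\,(x-l\omega)_+$. Averaging $R$ with a triangular weight of half-width $\omega$ gives $x_+^3/6\omega^2$, as one sees by comparing second derivatives. Since $R$ is convex and nondecreasing,

$$
R(x)\le x_+^3/6\omega^2\le R(x+\omega).
$$

Integration over $q$ gives $P_F(\mu-\omega)\le P_{\rm shell}(\mu)\le P_F(\mu)$. Taking Legendre transforms, $E_F\le E_{\rm shell}\le E_F+N\omega$. With Eq. (18), this shows that $|E-E_{\rm shell}|\le N\omega$ for any $W$.

As an application, consider an axial vortex $\psi=f(r,z)e^{i\kappa\varphi}$ of charge $\kappa\ge1$, with $V$ harmonic and $W$ arbitrary. Its modulus solves problem (2) on $\mathbb R^3$ minus the axis, with $\kappa^2/r^2$ added to the trap. The exact mapping (12) therefore holds for each $\kappa$. To find the excitation energy, let $P_\kappa$ be the quantity (2) for this problem, and $P_0$ the same quantity without the vortex. Put $G=P_0-P_\kappa$. We let $\omega\to0$ with $W$ and $\kappa$ fixed, and with $\mu$ in a compact subset of $(\mu_0,\infty)$.

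We use the standard comparison principle for Eq. (3): a nonnegative subsolution $u\in Q$ lies below any positive supersolution $v$. Indeed, testing with $\eta=(u-v)_+$ gives

$$
\langle\eta,(H-\mu+v^2)\eta\rangle+\int(u^2+uv)\eta^2\le0 .
$$

The first term is nonnegative because $v$ is a positive supersolution, so $\eta=0$.

Using $f$ as a trial function for $P_0$ gives $G\ge\kappa^2\int f^2/r^2$. Around a planar point at distance $r$ from the axis, take the disc of radius $r/2$. Let $J$ be its lowest Dirichlet mode, equal to one at the centre and extended by zero. Its eigenvalue is less than $24/r^2$. Then $J\phi_{\mu'}(z)$ is a subsolution for $\mu'=\mu-\omega^2r^2-(4\kappa^2+24)/r^2$. Hence

$$
\int f^2dz\ge n(\mu')\ge n(\mu)-n'(\mu)\left[\omega^2r^2+\frac{4\kappa^2+24}{r^2}\right].
$$

Integrating over $1<r<1/\omega$, in any fixed unit of length, gives $G\ge2\pi\kappa^2n(\mu)\ln(1/\omega)-O(1)$.

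For the opposite bound, let $\psi_0$ be the vortex-free minimiser, and try $f=\psi_0h$ with $h=\min(1,r)$. The equation for $\psi_0$ gives the splitting [13]

$$
G\le\int\psi_0^2\Big(|\nabla h|^2+\frac{\kappa^2h^2}{r^2}\Big)+\tfrac12\int\psi_0^4\,(1-h^2)^2 .
$$

Since $\phi_\mu(z)$ is a supersolution, $\psi_0\le\phi_\mu$. The region $r<1$ therefore contributes $O(1)$, and the region $1<r<1/\omega$ at most $2\pi\kappa^2n(\mu)\ln(1/\omega)$. The remaining region contributes at most $\kappa^2\omega^2\int\psi_0^2$. This is $O(1)$, because $\int\psi_0^2=P_0'(\mu)\le P_0(\mu+1)\le P_F(\mu+1)$. We have shown that

$$
G(\mu)=2\pi\kappa^2\,n(\mu)\ln(1/\omega)+O(1). \tag{21}
$$

Now fix $\mu_F$, so that $N=4\pi p(\mu_F)/\omega^2$. The energies $E_\kappa$ and $E$ are the Legendre transforms of $P_\kappa$ and $P_0$. Their difference thus lies between the values of $G$ at the two chemical potentials. By Eq. (18), $P_F(\mu-\omega)\le P_0(\mu)\le P_F(\mu)$. Together with Eq. (21), this shows that $\omega^2P_0$ and $\omega^2P_\kappa$ differ by $O(\omega)$ from $\omega^2P_F$. The last function is independent of $\omega$ and has positive second derivative at $\mu_F$. Both chemical potentials are therefore $\mu_F+O(\sqrt\omega)$. The critical angular velocity of the axial vortex follows:

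$$
\Omega_c=\frac{E_\kappa-E}{\kappa N}=\frac\kappa2\,\omega\,\delta\left[\ln\frac1\delta+O(1)\right]. \tag{22}
$$

To this accuracy, the axial confinement enters only through the fermion density of states. The Thomas–Fermi value $\delta=5\omega/2\mu_F$ gives back the known coefficient of the logarithm [14].

In summary, a repulsive condensate has the ground-state thermodynamics of an ideal Fermi gas at every coupling, as a consequence of the identity (6). The occupancy is $1/\alpha$ below the Fermi energy and zero above it, as in Haldane statistics at $T=0$, and $\alpha$ does not depend on $N$.

The ground-state results also apply to the many-body Hamiltonian through a theorem of Lieb, Seiringer and Yngvason [10]. They consider a locally bounded confining trap and a nonnegative radial pair potential decaying faster than $r^{-3}$, scaled so that $Na$ stays fixed as $N\to\infty$. The energy per particle then converges to that of Eq. (1), and the normalised density converges weakly in $L^1$. The mapping thus describes this limit for every value of $Na$.

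Our results concern static properties at zero temperature. They do not identify particle–hole excitations of the fermions with modes of the condensate, and so do not establish the collective states proposed in Ref. [3].

---

[1] M. H. Anderson *et al.*, Science **269**, 198 (1995).

[2] A. Görlitz *et al.*, Phys. Rev. Lett. **87**, 130402 (2001).

[3] R. K. Bhaduri and M. V. N. Murthy, arXiv:cond-mat/9606131.

[4] R. K. Bhaduri, S. M. Reimann, S. Viefers, A. Ghose Choudhury and M. K. Srivastava, J. Phys. B **33**, 3895 (2000).

[5] T. H. Hansson, J. M. Leinaas and S. Viefers, Phys. Rev. Lett. **86**, 2930 (2001).

[6] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991).

[7] D.-V. Anghel, G. A. Nemnes and F. Gulminelli, arXiv:1303.5493.

[8] Z.-Y. Shi, C. Gao and H. Zhai, Phys. Rev. X **11**, 041031 (2021).

[9] A. Muñoz Mateo and V. Delgado, Phys. Rev. A **75**, 063610 (2007); **77**, 013617 (2008).

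[10] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000), Theorems 1.1, 1.2 and 2.1.

[11] M. Lewin and P. T. Nam, arXiv:2310.03495.

[12] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[13] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[14] E. Lundh, C. J. Pethick and H. Smith, Phys. Rev. A **55**, 2126 (1997); see also G. Baym and C. J. Pethick, Phys. Rev. Lett. **76**, 6 (1996).
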